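\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nm}{{\rm Nm}}

\title{Exponentially large torsion on surfaces and families of curves
with small Chern numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group with $r$ generators whose elements of
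prime power order have order at most $\ell$. We prove that $G$ is the
fundamental group of a surface of general type whose Chern numbers are
bounded by a polynomial in $r$ and $\ell$. In particular, a finite cyclic
fundamental group can have order exponential in a power of $c_1^2$. As an
application, we construct semistable families of curves over $\BP^1$ with
irreducible fibers and with a torsion section whose order is exponential in
a power of the genus and of the modular invariants.
\end{abstract}

\section{Introduction and main results}

The Chern numbers of a minimal complex surface of general type determine its
topology up to finitely many possibilities. The purpose of this paper is to
measure the strength of this control for one of the simplest invariants, the
order of a torsion class in the first homology. We also study the same
question for a family of curves, where the Chern numbers have a local part
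and a modular part.

Let $f:Y'\to C$ be a relatively minimal family of curves of genus $g\geq2$,
with singular fibers $F_i$. By Tan's generalization of Kodaira's formula, the
relative invariants of $f$ are
\begin{equation}\label{KT}
K_f^2=\kappa(f)+\sum c_1^2(F_i),\quad
e_f=\delta(f)+\sum c_2(F_i),\quad
\chi_f=\lambda(f)+\sum\chi_{F_i}.
\end{equation}
Here $\kappa(f)$, $\delta(f)$, $\lambda(f)$ are the modular invariants, and
the local terms vanish for a semistable fiber (see \cite{LT}). Lu and Tan
\cite{LT} proved that $c_1^2(F)\leq 4g-\frac{24}5$ and
$\chi_F\leq\frac{5g}6$. The local terms are computed from a cyclic base
change whose degree $M_F$ is the least common multiple of the multiplicities
in the normal crossing model of $F$. So they stay small even when this cyclic
cover has enormous degree. We ask if the same can happen globally: can a
regular surface with small Chern numbers have an \emph{unramified} cyclic
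cover of enormous degree?

We recall what is known.
\begin{enumerate}
\item {\it Small slope}: If $K_f^2<4\chi_f$ and $f$ has no multiple fibers,
then the kernel of $\pi_1^{\rm alg}(Y')\to\pi_1^{\rm alg}(C)$ has order at
most $2$ (Xiao \cite{Xi}). If a minimal surface of general type satisfies
$c_1^2\leq3\chi-2$ and has no irregular \'etale cover, then
$|\pi_1^{\rm alg}|\leq5$ (Mendes Lopes and Pardini \cite{MP}).

\item {\it Elliptic families}: For an elliptic surface with a section and
$\chi>0$, the torsion sections inject into the product of the component
groups of the singular fibers \cite{Sh}. In particular, there is no torsion
when all fibers are irreducible.

\item {\it Existence}: Every finite group is the fundamental group of a
surface (Godeaux, Serre \cite{Se}). For a prime $p\geq5$, a free quotient of
the Fermat surface of degree $p$ has $\pi_1=\Z/p$ and $c_1^2=(p-4)^2$.

\item {\it Upper bounds}: If a smooth variety in $\BP^n$ is defined by
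equations of degree at most $d$, then the torsion of its N\'eron--Severi
group has order at most $2^{d^{n^2+2n\log_2n}}$ (Kweon \cite{Kw}). Gu
\cite{Gu} obtained another explicit bound from the torsion sections of a
Lefschetz fibration.
\end{enumerate}

Both upper bounds are at least exponential. A torsion group can be large
simply because it has many generators. For the order of a single element,
however, the earlier examples known to us grow only polynomially with the
Chern numbers. We show that exponential growth does occur.

For a finite abelian group $G\neq0$, let $r(G)$ be the minimal number of
generators, and let $\ell(G)$ be the largest prime power which is the order
of an element of $G$.

\begin{theorem}\label{T1}
Let $G\neq0$ be a finite abelian group, $r=r(G)$ and $\ell=\ell(G)$. There is
a minimal surface $Y$ of general type with the following properties.
\begin{enumerate}
\item[$1)$] $\pi_1(Y)\cong G$.
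\item[$2)$] $Y$ is birational to a surface in $\BP^3$ of degree at most
$256\,r\ell^6$.
\item[$3)$] $c_1^2(Y)+c_2(Y)\leq 2^{25}r^3\ell^{18}$.
\end{enumerate}
\end{theorem}

The order of $G$ does not appear in these bounds. For the cyclic group of
order ${\rm lcm}(1,2,\cdots,\ell)$, they are polynomial in $\log|G|$.

\begin{theorem}\label{T2}
Let $N(t)$ be the largest order of a finite cyclic group which is the
fundamental group of a minimal surface of general type with $c_1^2\leq t$.
There are absolute constants $c,C>0$ such that, for large $t$,
$$\exp(c\,t^{1/18})\leq N(t)\leq\exp(C\,t^{196}).$$
Hence $\log\log N(t)$ has the order of magnitude of $\log t$.
\end{theorem}

The new part is the lower bound. The upper bound is deduced from Kweon's
theorem. For families of curves, we obtain a sharp contrast with the elliptic
case.

\begin{theorem}\label{T3}
Let $G$, $r$, $\ell$ be as in Theorem \ref{T1}. There is a semistable family
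$f:Y'\to\BP^1$ of genus $g\geq2$ with $\pi_1(Y')\cong G$ such that
\begin{enumerate}
\item[$1)$] every singular fiber is irreducible with exactly one node;
\item[$2)$] the Jacobian of the generic fiber is absolutely simple, and its
group of torsion points over $\C(\BP^1)$ is isomorphic to $G$;
\item[$3)$] $g$, $\kappa(f)$, $\delta(f)$ and $\lambda(f)$ are at most
$Cr^{12}\ell^{72}$, where $C$ is absolute.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C4}
There is a constant $c>0$ such that, for every large $d$, some smooth regular
surface of degree at most $d$ in $\BP^5$ has a line bundle of finite order at
least $\exp(c\,d^{1/72})$. So the exponent of the N\'eron--Severi torsion
admits no bound polynomial in the degree.
\end{corollary}

We explain the method. It is easy to write down a \emph{ramified} $G$-cover,
with one branch divisor $A_j$ of small degree for each cyclic factor
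$\Z/q_j$ of prime power order. The ramification can be removed by a finite
base change, as in Abhyankar's lemma or in the construction of Kresch and
Vistoli \cite{KV}. But the degree of such a base change is divisible by the
exponent of $G$. We start instead from a threefold and restrict the cover to
a singular hypersurface. Up to high order along $A_j$, the equation of this
hypersurface is a norm from a cyclic cover branched along $A_j$. At most
three of the $A_j$ pass through a point, so these conditions can be
interpolated in polynomial degree. An argument in the spirit of Krasner's
lemma then shows that the cover is unramified on a resolution. Prescribing
perfect powers by interpolation is a familiar source of ideal classes in
number fields (see for example \cite{Na}). On a surface, the additional
difficulty is to control the exceptional curves.

We do not claim that the exponents above are optimal. Theorem \ref{T1} also
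gives no improvement for a cyclic group of large prime order. See the
questions at the end.

\section{Cyclic covers along thickened divisors}

\subsection{The threefold}\label{S21}
Write $G=\bigoplus_{j\in J}\Z/q_j$, where $q_j>1$ is a power of a prime
$p(j)$. Put
$$d_j=\begin{cases}q_j,& p(j)\neq2,\\ 2q_j,& p(j)=2,\end{cases}
\qquad x=\max_jd_j,\qquad M=x+2 .$$
Then $3\leq d_j\leq x\leq2\ell$. Let $\mathcal P$ be the set of the primes
$p(j)$, and let $k=|\mathcal P|$. Note that $k\leq x-1$, and that each prime
occurs for at most $r$ indices $j$. For $p\in\mathcal P$, put
$$Q_p=\Big(\max_{p(j)=p}d_j\Big)^2\leq x^2 .$$
This is a power of $p$.

Choose distinct points $o_p\in\BP^3$ for $p\in\mathcal P$, and let $X$ be the
blow-up of $\BP^3$ at these points. Denote by $H$ the pullback of a plane,
and by $E_p$ the exceptional divisors. The class $H_p=H-E_p$ defines the
projection $\pi_p:X\to\BP^2$ from $o_p$. The threefold $X$ is embedded in
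$\BP^3\times(\BP^2)^k$, so $\Theta=H+\sum_pH_p$ is very ample. We have
\begin{equation}\label{KX}
K_X=(2k-4)H-2\sum_pH_p .
\end{equation}

For $j\in J$ and $p=p(j)$, let $C_j$ be a general plane curve of degree
$Q_p$. Put
$$A_j=\pi_p^{-1}(C_j),\qquad A=\sum_jA_j,\qquad U=X\setminus A .$$
The curve $C_j$ avoids the points $\pi_p(E_{p'})$ for $p'\neq p$. So $A_j$ is
a $\BP^1$-bundle over $C_j$, disjoint from these $E_{p'}$. By Bertini's
theorem, $A$ has simple normal crossings. Three components of $A$ belonging
to the same prime have no common point.

Let $D_j=MA_j$, regarded as a subscheme of $X$. For $I\subset J$, put
$$A_I=\bigcap_{j\in I}A_j,\qquad D_I=\bigcap_{j\in I}D_j,\qquad
d_I=\prod_{j\in I}d_j ,$$
with $A_\emptyset=D_\emptyset=X$. We consider only those $I$ for which
$A_I\neq\emptyset$. Then $|I|\leq3$, and $d_I$ divides
$\prod_{p\in p(I)}Q_p$.

\subsection{The line bundle and its roots}
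Put $T=3rx^5$ and $m=(k+1)T+\sum_pQ_p$. Then
\begin{equation}\label{deg}
m\leq 3rx^6+x^3\leq4rx^6\leq256\,r\ell^6 .
\end{equation}
For each $p$, choose $m_p\equiv m\pmod{Q_p}$ with $T\leq m_p<T+Q_p$. Let
$m_0=m-\sum_pm_p$, so that $m_0\geq T$. Define
$$\sL=\sO_X\Big(mH-\sum_pm_pE_p\Big)=\sO_X\Big(m_0H+\sum_pm_pH_p\Big).$$
Each prime imposes a congruence on its own coefficient $m_p$ only. For this
reason $m$ need not be divisible by the exponent of $G$.

\begin{lemma}\label{roots}
There are line bundles $R_I$ on $D_I$, with $R_\emptyset=\sL$, and
isomorphisms
$$R_I^{\otimes d_i}\cong R_{I\setminus\{i\}}|_{D_I}\qquad(i\in I),$$
such that for distinct $i,j\in I$ the two induced isomorphisms
$R_I^{\otimes d_id_j}\cong R_{I\setminus\{i,j\}}|_{D_I}$ coincide.
\end{lemma}

\begin{proof}
Fix $p$. Let $\Gamma_p=M\sum_{p(j)=p}C_j$ and
$D_{(p)}=\pi_p^{-1}(\Gamma_p)$. The degree of $\sO(1)$ on each $C_j$ with
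$p(j)=p$ is $Q_p$. Every multidegree is realized by a line bundle on
$\Gamma_p$. The line bundles of multidegree zero form a connected commutative
algebraic group over $\C$, which is divisible. Hence $\sO_{\Gamma_p}(1)$ has
a $Q_p$-th root. Since $D_{(p)}$ is disjoint from $E_{p'}$ for $p'\neq p$,
$$\sL|_{D_{(p)}}\cong\sO\big((m-m_p)H\big)\otimes\pi_p^*\sO_{\Gamma_p}(m_p).$$
As $Q_p$ divides $m-m_p$, there is a line bundle $\mathcal T_p$ on $D_{(p)}$
with an isomorphism $\mathcal T_p^{\otimes Q_p}\cong\sL|_{D_{(p)}}$. We fix
these choices.

Let $P\subset\mathcal P$ and $Q_P=\prod_{p\in P}Q_p$. Over
$\bigcap_{p\in P}D_{(p)}$, consider the tuples $(e,(e_p)_{p\in P})$, where
$e$ is a frame of $\sL$, $e_p$ is a frame of $\mathcal T_p$, and
$e_p^{Q_p}=e$. They form a torsor under a diagonalizable group, whose
character group has generators $\epsilon,\epsilon_p$ and relations
$Q_p\epsilon_p=\epsilon$. The $Q_p$ are pairwise coprime, so
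$\epsilon\mapsto1$, $\epsilon_p\mapsto1/Q_p$ identifies this character group
with $\frac1{Q_P}\Z$. For $c\in\frac1{Q_P}\Z$, let $\sL^c$ be the associated
line bundle. There are canonical isomorphisms
$\sL^c\otimes\sL^{c'}\cong\sL^{c+c'}$. They are associative, commutative, and
compatible with enlarging $P$. Take $P=p(I)$ and
$R_I=\sL^{1/d_I}|_{D_I}$.
\end{proof}

\subsection{Norms}
Let $B_j=(Q_{p(j)}/d_j)H_{p(j)}$, so that $A_j\sim d_jB_j$. The cyclic cover
of degree $d_j$ branched along $A_j$ is given by the algebra
$$\sB_j=\bigoplus_{n=0}^{d_j-1}\sO_X(-nB_j).$$
Locally $\sB_j=\sO_X[a_j]/(a_j^{d_j}-\alpha_j)$, where $\alpha_j$ is an
equation of $A_j$. On $D_I$ we put
$$\sM_I=R_I\otimes\bigotimes_{j\in I}\sB_j .$$
In particular $\sM_\emptyset=\sL$. For $i\in I$, the norm of $\sB_i$ and
Lemma \ref{roots} define a map of sheaves of sets
$$\Nm_i:\sM_I\longrightarrow\sM_{I\setminus\{i\}}|_{D_I}.$$
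In compatible local frames, $\Nm_i(s)=\prod_{\zeta^{d_i}=1}s(\zeta a_i)$. By
Lemma \ref{roots}, $\Nm_i\Nm_j=\Nm_j\Nm_i$.

\begin{definition}
A \emph{norm system} is a collection of sections $s_I\in H^0(D_I,\sM_I)$ such
that
$$\Nm_i(s_I)=s_{I\setminus\{i\}}|_{D_I}\quad\text{for all }I\text{ and all }
i\in I .$$
We call $\Phi=s_\emptyset\in H^0(X,\sL)$ its \emph{equation}.
\end{definition}

We write locally
\begin{equation}\label{coeff}
s_{\{j\}}=\sum_{n<d_j}y_na_j^n,\qquad
s_{\{i,j\}}=\sum_{n<d_j,\ n'<d_i}z_{nn'}\,a_j^na_i^{n'} .
\end{equation}
The coefficients are global sections of the line bundles $R_{\{j\}}(-nB_j)$
and $R_{\{i,j\}}(-nB_j-n'B_i)$, respectively.

\section{Construction of a norm system}

\subsection{A vanishing lemma}
\begin{lemma}\label{van}
Let $|I|\leq2$. Let $\sN$ be a line bundle on $A_I$, numerically equivalent
to the restriction of $\frac1{d_I}\sL-\sum_jc_jA_j$, where $c_j\in\Q$ and
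$0\leq c_j\leq M$. Then $H^1(A_I,\sN)=0$, and $\sN$ is very ample.
\end{lemma}

\begin{proof}
By adjunction, $\sN-K_{A_I}-5\Theta$ is numerically the restriction of
$$\frac1{d_I}\sL-K_X-5\Theta-\sum_jc'_jA_j,\qquad 0\leq c'_j\leq M+1\leq2x .$$
Write this class in the basis $H,H_p$. We have $d_I\leq x^2$. By \eqref{KX},
the coefficient of $H$ is at least $3rx^3-2k-1>0$, and the coefficient of
$H_p$ is at least $3rx^3-3-2x\cdot rx^2>0$. So the class is nef.

By Kodaira's vanishing theorem, $H^a(A_I,\sN-b\Theta)=0$ for $a>0$ and
$0\leq b\leq4$. Since $\dim A_I\leq3$, the bundle $\sN-\Theta$ is $0$-regular
with respect to $\Theta$, hence globally generated (\cite{La}, \S1.8). Thus
$\sN$ is very ample.
\end{proof}

For $|I|\leq2$, put $\sM'_I=\sM_I(-\sum_{l\notin I}D_l)$. It is a direct sum
of line bundles on $D_I$, one for each monomial in the $a_j$, $j\in I$.

\begin{lemma}\label{van2}
$H^1(D_I,\sM'_I)=0$. Each of the above summands of $\sM_I'$ restricts to a
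very ample line bundle on $A_I$, and every section of this restriction lifts
to $D_I$. In particular, $\sL(-MA)$ is very ample on $X$.
\end{lemma}

\begin{proof}
The sheaf $\sO_{D_I}$ has a filtration with quotients
$\sO_{A_I}(-\sum_{j\in I}u_jA_j)$, $0\leq u_j\leq M-1$, the first quotient
being $\sO_{A_I}$. So the summand
$R_I(-\sum_{j\in I}n_jB_j-\sum_{l\notin I}D_l)$ is filtered by line bundles
as in Lemma \ref{van}, with $c_j=u_j+n_j/d_j$ for $j\in I$ and $c_l=M$ for
$l\notin I$. All of them have $H^1=0$, and the lemma follows.
\end{proof}

\subsection{Interpolation}
Let $A_j^\circ=A_j\setminus\bigcup_{l\neq j}A_l$.

\begin{proposition}\label{system}
There is a norm system with the following properties, in the notation of
\eqref{coeff}.
\begin{enumerate}
\item[{\rm(i)}] If $|I|=3$, then $s_I$ is a generator of $R_I$.
\item[{\rm(ii)}] Let $I=\{i,j\}$. At every zero of $z_{00}$ on $A_I$, we have
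$z_{10}z_{01}\neq0$, and the binary forms
$$z_{10}a+z_{01}b,\qquad z_{20}a^2+z_{11}ab+z_{02}b^2$$
have no common zero in $\BP^1$.
\item[{\rm(iii)}] Let $I=\{j\}$. Then $y_0,y_1,y_2$ have no common zero on
$A_j^\circ$. There is a point $P_j\in A_j^\circ$ at which $y_0$ and $y_1$
vanish and form local coordinates on $A_j$.
\end{enumerate}
Its equation $\Phi$ may be changed by any section of $\sL(-MA)\subset\sL$.
\end{proposition}

\begin{proof}
We use descending induction on $|I|$. If $|I|=3$, then $D_I$ is a finite
scheme, and we choose $s_I$ as in (i).

Let $|I|\leq2$, and suppose that the sections with larger index sets have
been chosen. For $l\notin I$, we have the section $\Nm_l(s_{I\cup\{l\}})$ of
$\sM_I$ over $D_{I\cup\{l\}}$. The sections for $l$ and $l'$ agree on
$D_{I\cup\{l,l'\}}$, because both restrict to
$\Nm_l\Nm_{l'}(s_{I\cup\{l,l'\}})$. Let
$\partial D_I=D_I\cap\sum_{l\notin I}D_l$. The sequence
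$$0\to\sO_{\partial D_I}\to\bigoplus_l\sO_{D_{I\cup\{l\}}}\to
\bigoplus_{l<l'}\sO_{D_{I\cup\{l,l'\}}}$$
is exact. Indeed, in formal coordinates adapted to $A$ all the ideals are
monomial, and exactness is checked one monomial at a time. So the sections
glue to a section of $\sM_I$ over $\partial D_I$. By Lemma \ref{van2}, it
extends to a section $s_I$ over $D_I$.

The extension may be changed by any element of $H^0(\sM'_I)$. By Lemma
\ref{van2}, the restrictions to $A_I$ of the coefficients of $s_I$ can be
changed independently, each by an arbitrary section of a very ample line
bundle. Outside the other components of $A$, this bundle coincides with the
bundle in which the coefficient lies.

Let $I=\{i,j\}$. By (i), $z_{00}$ does not vanish at the triple points of
$A$. For a general choice, it has finitely many zeros on $A_I$. General
choices of the other coefficients then satisfy (ii) at these zeros.

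Let $I=\{j\}$. Since $\dim A_j=2$, general $y_0,y_1,y_2$ have no common zero
on $A_j^\circ$. By very ampleness, we can also prescribe the $1$-jets of
$y_0,y_1$ at a point of $A_j^\circ$ so that they have a transversal common
zero there. Having such a zero is an open condition in the classical
topology. So both conditions in (iii) can be satisfied together.

The case $I=\emptyset$ gives $\Phi$ and the last assertion.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Fix the sections $s_I$, $I\neq\emptyset$, of Proposition \ref{system}, and
one equation $\Phi_0$. Let $\Phi$ be a general element of
$\Phi_0+H^0(\sL(-MA))$, and let $S\subset X$ be its zero divisor. Thus $S$ is
a general member of the linear system defined by
$$V=\C\Phi_0\oplus H^0(\sL(-MA))\subset H^0(\sL).$$
No $A_j$ is a component of $S$, because $\Phi|_{A_j}=y_0^{d_j}\neq0$.

By an \emph{arc} we mean a holomorphic map $\gamma$ from a small disc, with
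coordinate $\tau$, to $S$, such that $\gamma(\tau)\in U$ for $\tau\neq0$. Its
\emph{contact vector} is
$$c(\gamma)=\big({\rm ord}_\tau\,\gamma^*A_j\big)_{j\in J}\in\Z^J .$$
We will show that the contact vectors generate $\bigoplus_jq_j\Z$.

\subsection{Divisibility of the contact orders}
\begin{proposition}\label{div}
For every arc $\gamma$ and every $j$, $q_j$ divides
${\rm ord}_\tau\,\gamma^*A_j$.
\end{proposition}

\begin{proof}
We may assume that $P=\gamma(0)$ lies on $A_j$. Write $d=d_j$,
$\alpha=\alpha_j$ and $a=a_j$. Let $s(a)=\sum_{n<d}y_na^n$ be any lift of
$s_{\{j\}}$ with coefficients in $\sO_{X,P}$. In compatible frames,
\begin{equation}\label{loc}
\Phi=\prod_{\zeta^d=1}s(\zeta a)+\alpha^Mh,\qquad h\in\sO_{X,P}.
\end{equation}
We pull back all functions by $\gamma$, and denote by $v$ the order of a
Puiseux series in $\tau$. Put $\theta=v(\alpha)/d>0$, and let $e$ be the
denominator of $\theta$. Then $e$ divides $d$. It is enough to prove that
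$e\leq2$. Indeed, if $d=q_j$ is odd, this gives $e=1$. If $d=2q_j$, it gives
$v(\alpha)/q_j=2\theta\in\Z$.

Suppose that $e\geq3$. Each $d$-th root $a$ of $\alpha$ is $\tau^\theta$
times a unit of $\C\{\tau\}$. Since $\Phi$ vanishes on the arc, \eqref{loc}
shows that we can choose the root $a$ so that $v(s(a))\geq M\theta$. For
$0\leq c<e$, put
$$s^{(c)}=\sum_{n\equiv c\ ({\rm mod}\ e)}y_na^n .$$
The exponents of $\tau$ in $s^{(c)}$ lie in $c\theta+\Z$. These cosets are
distinct, so different $s^{(c)}$ cannot cancel. Hence
\begin{equation}\label{small}
v(s^{(c)})\geq M\theta\ \text{ for all }c,\qquad
v(s(\varepsilon a))\geq M\theta\ \text{ if }\varepsilon^e=1 .
\end{equation}
By (i), $\Phi$ does not vanish at the triple points of $A$. So there are two
cases.

\smallskip
{\it Case 1}: \ $P\in A_j^\circ$. By (iii), $y_c(P)\neq0$ for some $c\leq2$.
Since $c<e$, we get $v(s^{(c)})=c\theta<M\theta$, which contradicts
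\eqref{small}.

\smallskip
{\it Case 2}: \ $P$ lies on exactly one other component $A_i$. Write
$d'=d_i$, $\beta=\alpha_i$ and $b=a_i$. Let
$\sigma(a,b)=\sum z_{nn'}a^nb^{n'}$ be a lift of $s_{\{i,j\}}$. We can choose
the frames and the lift $s$ so that
\begin{equation}\label{loc2}
s(a)=\prod_{\xi^{d'}=1}\sigma(a,\xi b)+\beta^Mh'(a),
\qquad h'\in\sO_{X,P}[a].
\end{equation}
Since $\Phi(P)=0$, we have $z_{00}(P)=0$. So (ii) applies at $P$. Put
$w(a)=\sigma(a,0)$. The product in \eqref{loc2} is a polynomial in $a$ and in
$b^{d'}=\beta$. Therefore
\begin{equation}\label{loc3}
s(a)=w(a)^{d'}+\beta\,u(a),\qquad u\in\sO_{X,P}[a],
\end{equation}
and the value of $u(0)$ at $P$ is $\pm z_{01}(P)^{d'}\neq0$.

We have $w(a)=z_{00}+z_{10}a+\cdots$, where $z_{10}$ is a unit. Note that
$v(z_{00})$ is a positive integer or $\infty$, while $\theta\notin\Z$. So
$$\nu:=v(w(a))=\min\{v(z_{00}),\theta\}>0 .$$
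Since $d'\nu<M\theta\leq v(s(a))$, the two terms in \eqref{loc3} have the
same order. Thus
\begin{equation}\label{beta}
v(\beta)=d'\nu .
\end{equation}

Suppose first that $\nu<\theta$. Let $\varepsilon\neq1$ be an $e$-th root of
unity. Then $v(w(\varepsilon a)-w(a))=\theta>\nu$, so
$$v\big(w(\varepsilon a)^{d'}-w(a)^{d'}\big)=(d'-1)\nu+\theta .$$
On the other hand, $\beta\,(u(\varepsilon a)-u(a))$ has order at least
$d'\nu+\theta$. By \eqref{loc3},
$$v(s(\varepsilon a)-s(a))=(d'-1)\nu+\theta<M\theta ,$$
which contradicts \eqref{small}.

Suppose now that $\nu=\theta$, so $v(z_{00})>\theta$. By \eqref{beta}, each
$d'$-th root $b$ of $\beta$ is also $\tau^\theta$ times a unit of
$\C\{\tau\}$. Let $a_0,b_0\in\C^*$ be the leading coefficients of $a,b$. The
product in \eqref{loc2} has order at least $M\theta$. Its factor
$\sigma(a,\xi b)$ has order exactly $\theta$ unless
$z_{10}(P)a_0+z_{01}(P)\xi b_0=0$, and this happens for at most one $\xi$.
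Since $M\geq d'+2$, after replacing $b$ by a suitable $\xi b$ we obtain
$$z_{10}(P)a_0+z_{01}(P)b_0=0,\qquad
v(\sigma(a,b))\geq(M-d'+1)\theta\geq3\theta .$$
Separate the terms of $\sigma(a,b)$ according to $n+n'$ modulo $e$. As
before, each part has order at least $3\theta$. Since $e\geq3$, the
coefficient of $\tau^{2\theta}$ in the part with $n+n'\equiv2$ is
$$z_{20}(P)a_0^2+z_{11}(P)a_0b_0+z_{02}(P)b_0^2 .$$
So this number is zero. Then the two forms in (ii) have the common zero
$(a_0:b_0)$, a contradiction.
\end{proof}

\subsection{Arcs of minimal contact}
\begin{proposition}\label{arcs}
For every $j$, there is an arc whose contact order is $q_j$ with $A_j$, and
$0$ with the other components of $A$.
\end{proposition}

\begin{proof}
We work near the point $P_j$ of (iii) and use \eqref{loc}. The functions
$\alpha,y_0,y_1$ are local coordinates on $X$, and $y_2(P_j)\neq0$. Since
$\Phi$ is general and $\sL(-MA)$ is globally generated, $h(P_j)\neq0$.

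\smallskip
{\it Case 1}: \ $d=q_j$ is odd. Take a nearby point $P'$ with
$\alpha=y_0=0$ and $y_1\neq0$. By \eqref{loc}, $\Phi=y_0^d+\alpha u$, where
$u(P')=\pm y_1(P')^d\neq0$. Put $y_0=\tau$ and $y_1=y_1(P')$, and solve
$\Phi=0$ for $\alpha$ by the implicit function theorem. The solution has
order $d$.

\smallskip
{\it Case 2}: \ $d=2q$, where $q=q_j$ is even. Substitute $\alpha=\tau^q$ and
$a=\tau^{1/2}$. Then $s(\pm a)=s^+\pm as^-$, where
$$s^+=\sum_ny_{2n}\tau^n,\qquad s^-=\sum_ny_{2n+1}\tau^n$$
are holomorphic functions of $(\tau,y_0,y_1)$. We can use $(\tau,s^+,s^-)$ as
coordinates instead of $(\tau,y_0,y_1)$. Substitute $s^-=0$ and
$s^+=\tau^2\eta$, where $\eta$ is a new variable. Then
$s(\pm a)=\tau^2\eta$. For a $d$-th root of unity $\zeta\neq\pm1$,
$$s(\zeta a)=\big(s(\zeta a)-s^+-\zeta as^-\big)+\tau^2\eta
=(\zeta^2-1)y_2\tau+O(\tau^{3/2}).$$
The product of these $d-2$ factors is invariant under $a\mapsto-a$. So it is
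$\tau^{d-2}u$, where $u$ is a unit of $\C\{\tau,\eta\}$. Now \eqref{loc}
becomes
$$\Phi=\tau^{d+2}\big(u\eta^2+h\tau^{2c}\big),\qquad 2c=q(M-2)-2>0 .$$
Here $c$ is an integer because $q$ is even. Since $h/u$ is a unit, the
implicit function theorem gives a holomorphic solution $\eta(\tau)$ of
$\eta=\tau^c\sqrt{-h/u}$ with $\eta(0)=0$. It defines an arc through $P_j$ on
which $\alpha=\tau^q$.
\end{proof}

\subsection{The fundamental group}
\begin{lemma}\label{piU}
$\pi_1(U)\cong\Z^J/\Lambda$ for a subgroup
$\Lambda\subset\bigoplus_jq_j\Z$. The boundary of a small disc in an arc
$\gamma$ has class $c(\gamma)$.
\end{lemma}

\begin{proof}
Let $\bar A\subset\BP^3$ be the image of $A$, and let $\Pi$ be a general
plane. Then $\Pi\cap\bar A$ is a nodal curve. So $\pi_1(\Pi\setminus\bar A)$
is abelian by the theorem of Fulton and Deligne \cite{De1}. By Zariski's
hyperplane section theorem, $\pi_1(\BP^3\setminus\bar A)$ is abelian. Since
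$\BP^3\setminus\bar A$ is Zariski open in $U$, the group $\pi_1(U)$ is
abelian too.

Intersection with the $A_j$ identifies $H_2(X,U;\Z)$ with $\Z^J$. As
$H_1(X,\Z)=0$, we have an exact sequence
$$H_2(X,\Z)\to\Z^J\to H_1(U,\Z)\to0 .$$
The image $\Lambda$ of the first map lies in $\bigoplus q_j\Z$, because
$A_j\sim d_jB_j$. The last assertion is the definition of the second map.
\end{proof}

The base locus of $V$ is contained in $A$. Let $\rho:X'\to X$ be a sequence
of blow-ups with smooth centers over $A$, such that the moving part of
$\rho^*V$ is free. Let $W$ be its general member corresponding to $S$. It is
smooth, it has no component over $A$, and
$W\cap\rho^{-1}(U)=S\cap U$.

Since $\sL(-MA)$ is very ample, $V$ embeds $U$ in a projective space. We use
the Lefschetz theorem for quasi-projective varieties (\cite{GM}, Part II,
\S1.2): a general hyperplane section of a smooth connected quasi-projective
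threefold is connected and has the same fundamental group. So $W$ is
connected, it is a resolution of $S$, and
$$\pi_1(S\cap U)\cong\pi_1(U)=\Z^J/\Lambda .$$

The map $\pi_1(S\cap U)\to\pi_1(W)$ is surjective. Its kernel is generated by
small loops around the curves of $W\setminus(S\cap U)$, and these loops are
boundaries of arcs. Conversely, every arc lifts to $W$, so its boundary lies
in the kernel. Hence the kernel is generated by the contact vectors. By
Propositions \ref{div} and \ref{arcs}, they generate $\bigoplus q_j\Z$, which
contains $\Lambda$. Therefore
$$\pi_1(W)\cong\Z^J\Big/\bigoplus_jq_j\Z\cong G .$$

\subsection{The Chern numbers}
Write $\rho^*\sL\sim W+Z$, where $Z$ is the fixed part. The linear system
contains $MA+|\sL(-MA)|$, and $|\sL(-MA)|$ is free. So $Z\leq\rho^*(MA)$. By
adjunction,
$$K_W\sim\rho^*(K_X+\sL-MA)|_W+(\text{an effective divisor}).$$
In $K_X+\sL-MA$, the coefficient of $H$ is at least $T-2>0$, and the
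coefficient of $H_p$ is at least $T-2-Mrx^2>0$. So this class is ample, and
$W$ is of general type.

Let $Y$ be the minimal model of $W$. Then $\pi_1(Y)\cong G$, which is 1). The
image of $S$ in $\BP^3$ is birational to $Y$ and has degree $m$. So 2)
follows from \eqref{deg}. Finally, $q(Y)=0$ and $p_g(Y)\leq\binom{m-1}3$. By
Noether's formula,
$$c_1^2(Y)+c_2(Y)=12\chi(\sO_Y)\leq2m^3\leq2^{25}r^3\ell^{18}.$$
This proves 3), and Theorem \ref{T1}.\hfill$\Box$

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

All implied constants in this section are absolute.

\subsection{A polarization of small degree}
\begin{lemma}\label{pol}
Let $Y$ be a minimal surface of general type with $q(Y)=0$, and let
$\chi=\chi(\sO_Y)$. There is a very ample divisor $L$ on $Y$ with
$L^2=O(\chi^4)$ and $K_YL=O(\chi^4)$.
\end{lemma}

\begin{proof}
Write $K=K_Y$. We have $K^2\leq12\chi$, and the number $n$ of $(-2)$-curves
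is at most $b_2(Y)\leq12\chi$. These curves are the simple roots of a root
system of type $ADE$. Let $Z$ be the sum of all positive roots. Then $KZ=0$,
and $Z\Gamma=-2$ for every $(-2)$-curve $\Gamma$. There are $O(n^2)$ positive
roots, each of height $O(n)$. So $-Z^2=O(n^3)$. Let
$z=\lceil\sqrt{-Z^2}\rceil$, so that $z^2=O(\chi^3)$.

Let $\Gamma$ be an irreducible curve with $K\Gamma\geq1$. By adjunction,
$-\Gamma^2\leq K\Gamma+2\leq3K\Gamma$. The intersection form is negative
definite on $K^\perp$, so
$$(Z\Gamma)^2\leq(-Z^2)\Big(\frac{(K\Gamma)^2}{K^2}-\Gamma^2\Big)
\leq4z^2(K\Gamma)^2 .$$
Hence $L_0=(2z+1)K-Z$ has positive degree on every curve, and $L_0^2>0$. So
$L_0$ is ample. By Reider's theorem \cite{Re},
$L=K+4L_0=(8z+5)K-4Z$ is very ample. It satisfies $L^2\leq(8z+5)^2K^2$ and
$KL=(8z+5)K^2$.
\end{proof}

\subsection{Growth of cyclic fundamental groups}
\noindent{\it Proof of Theorem \ref{T2}}: \ Let
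$N_\ell={\rm lcm}(1,\cdots,\ell)$. Then $N_\ell\geq2^\ell$ for $\ell\geq7$
\cite{Nai}. The group $G=\Z/N_\ell$ satisfies $r(G)=1$ and
$\ell(G)\leq\ell$. Theorem \ref{T1} with
$\ell=\lfloor(t/2^{25})^{1/18}\rfloor$ gives the lower bound.

Conversely, let $Y$ be a minimal surface of general type with
$c_1^2(Y)\leq t$ and $\pi_1(Y)=\Z/N$. Then $q(Y)=0$, and the torsion of the
N\'eron--Severi group has order $N$. By Noether's inequality,
$\chi(\sO_Y)=O(t)$. By Lemma \ref{pol} and a general projection, $Y$ embeds
in $\BP^5$ with degree $d=O(t^4)$. A smooth variety of degree $d$ is cut out
scheme-theoretically by equations of degree $d$ \cite{Mu}. Kweon's bound,
quoted in \S1, gives $N\leq2^{d^{49}}$. This is the upper
bound.\hfill$\Box$

\medskip
Corollary \ref{C4} follows in the same way. For $G=\Z/N_\ell$, the surface of
Theorem \ref{T1} embeds in $\BP^5$ with degree $O(\ell^{72})$, and it has a
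line bundle of order $N_\ell\geq2^\ell$.

\subsection{Applications to families of curves}
\noindent{\it Proof of Theorem \ref{T3}}: \ Take $Y$ from Theorem \ref{T1}
and $L$ from Lemma \ref{pol}. Blow up the base points of a Lefschetz pencil
in $|L|$. We get $f:Y'\to\BP^1$ with $\pi_1(Y')\cong G$, and each singular
fiber has exactly one node. The genus of a smooth fiber $F$ is
$$g=1+\tfrac12(L^2+K_YL)=O(\chi(\sO_Y)^4)=O(r^{12}\ell^{72}),$$
and $g\geq2$.

By Lefschetz theory, $H_1(Y,\Z)$ is the quotient of $H_1(F,\Z)$ by the
vanishing cycles, and the vanishing cycles are conjugate up to sign under the
monodromy. Since $H_1(Y,\Z)$ is finite, they are all nonzero. So they are
non-separating simple closed curves, and their classes are primitive. This
proves 1), and shows that $f$ is relatively minimal and semistable.

The $n$-torsion points of the Jacobian over $\C(\BP^1)$ are the monodromy
invariants in $H^1(F,\Z/n)$. The vanishing cycles are primitive, so by the
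Picard--Lefschetz formula a class is invariant if and only if it is zero on
all of them. Hence the torsion group is
$${\rm Hom}(H_1(Y,\Z),\Q/\Z)\cong G .$$
The vanishing cycles span $H_1(F,\Q)$. So the monodromy group is Zariski
dense in ${\rm Sp}_{2g}$ (\cite{De2}, Th\'eor\`eme 5.10). Its subgroups of
finite index therefore act irreducibly on $H_1(F,\Q)$, and the Jacobian is
absolutely simple. This proves 2).

The local terms in \eqref{KT} vanish. So
$\lambda(f)=\chi_f=\chi(\sO_Y)+g-1$. The numbers $\kappa(f)$ and $\delta(f)$
are non-negative, and their sum is $12\lambda(f)$. This proves
3).\hfill$\Box$

\bigskip\noindent{\it Questions}: 1) Does $\log\log N(t)/\log t$ have a
limit, and what is its value?

2) Is a \emph{prime} dividing the order of the torsion of $H_1(Y,\Z)$ bounded
by a polynomial in $c_1^2(Y)$, for minimal surfaces $Y$ of general type?

3) Is every subgroup of the symmetric group $S_n$ the fundamental group of a
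minimal surface of general type with Chern numbers polynomial in $n$? For
abelian subgroups this follows from Theorem \ref{T1}, since $r(G)\leq n$ and
$\ell(G)\leq n$.

\end{document}
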